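\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remarkA}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pf}{Pf}
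\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Mutation classes and exact Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each seed of a cluster algebra determines a compact torus in the cluster variety. For sink-recurrent seeds of full rank, Hu and Shende constructed a Weinstein structure in which all these tori are exact Lagrangians. We classify the tori up to symplectomorphism in the unimodular case. If the quiver is connected, two of them are equivalent exactly when their quivers are isomorphic or opposite. Hence there are finitely many classes if and only if the cluster algebra has finite mutation type, which answers, for these varieties, a question of Shende, Treumann and Williams. The distinguishing invariant is a quiver that we attach to every exact torus of Maslov class zero. We also show that every braid variety of infinite mutation type contains infinitely many pairwise inequivalent exact Lagrangian tori.
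\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

There are two basic finiteness conditions for a cluster algebra. It is of \emph{finite type} if it has finitely many seeds, and of \emph{finite mutation type} if its seeds carry finitely many exchange matrices. The first class was determined by Fomin--Zelevinsky \cite{FZ}. The second is much larger and was determined for quivers by Felikson--Shapiro--Tumarkin \cite{FST}.

Seeds also label exact Lagrangian submanifolds. The rank one local systems on such a Lagrangian form an algebraic torus of objects of the Fukaya category, and Lagrangian disk surgery changes this torus by a cluster mutation \cite{STWZ, STW, PT}. The torus of objects is unchanged by Hamiltonian isotopy, so a cluster algebra of infinite type is a source of infinitely many Hamiltonian isotopy classes. Shende--Treumann--Williams \cite{STW} conjectured that finite type corresponds to finitely many Hamiltonian isotopy classes in the Weinstein four-manifolds they studied, and asked for the symplectic meaning of finite mutation type.

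A natural candidate is finiteness up to \emph{symplectomorphism}. For monotone tori in a closed manifold, this equivalence relation is studied by counting disks of Maslov index two, following Eliashberg--Polterovich \cite{EP}. Vianna \cite{Via} used the Newton polygon of this count to distinguish infinitely many tori in $\C P^2$, and a classification in $\C P^2$ has been announced by Adaloglou--Hauber \cite{AH}. In higher dimensions, Cho--Kim--Kim--Park \cite{CKKP} detected large entries of exchange matrices in disk counts on flag manifolds. An exact Lagrangian, however, bounds no holomorphic disk at all. Moreover, symplectomorphisms of an open manifold can identify infinitely many Hamiltonian isotopy classes with one another, see Example~\ref{ex:kronecker}.

In this paper we work in the cluster variety itself. Homological mirror symmetry was established for log Calabi--Yau surfaces by Hacking--Keating \cite{HK} and for truncated cluster varieties by Gammage--Le \cite{GL}. Recently Hu--Shende \cite{HS} proved it for \emph{sink-recurrent} cluster varieties of full rank, a class that includes the acyclic ones of full rank and all braid varieties. Their Weinstein manifold contains an exact torus for every seed. Our aim is to decide which of these tori are related by a symplectomorphism. Throughout, symplectomorphisms are arbitrary: they need not be exact, and no condition is imposed at infinity.

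\subsection{Main results}

Let $E=(e_{ij})$ be a skew-symmetric $n\times n$ integer matrix of determinant one, and declare the first $m$ indices mutable. The upper left $m\times m$ block of $E$ encodes a quiver $Q$. Every quiver arises in this way, for instance from principal coefficients. If $Q$ is sink-recurrent, the cluster variety $\cA_E$ is a smooth affine variety with the holomorphic symplectic form
\[
\Omega_E=\sum_{i<j}e_{ij}\,\dlog x_i\wedge\dlog x_j .
\]
We equip it with the real symplectic form $\im\Omega_E$. A seed $t$ has a quiver $Q_t$ and a Lagrangian torus
\[
L_t=\{|x_{1,t}|=\dots=|x_{n,t}|=1\}\subset\cA_E .
\]
All of these tori are Lagrangian isotopic (Lemma~\ref{lem:isotopic}). Our first result is their classification.

\begin{thmx}[Theorem~\ref{thm:classification}]\label{thmA}
Let $E$ and $E'$ be two such matrices of the same size whose quivers are connected and sink-recurrent. For seeds $t$ of $E$ and $t'$ of $E'$, the following are equivalent.
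\begin{enumerate}
\item Some symplectomorphism $\cA_E\to\cA_{E'}$ maps $L_t$ onto $L_{t'}$.
\item The quiver $Q_t$ is isomorphic to $Q_{t'}$ or to its opposite.
\end{enumerate}
\end{thmx}

Taking $E=E'$ gives the expected interpretation of finite mutation type.

\begin{corx}[Corollary~\ref{cor:finite}]\label{corB}
If $Q$ is connected and sink-recurrent, the symplectomorphism classes of the tori $L_t\subset\cA_E$ are in bijection with the quivers in the mutation class of $Q$, taken up to isomorphism and reversal of all arrows. There are finitely many classes if and only if $Q$ has finite mutation type.
\end{corx}

The invariant behind Theorem~\ref{thmA} does not require the torus to come from a seed.

\begin{thmx}[Theorem~\ref{thm:quiver}]\label{thmC}
Suppose that $Q$ is sink-recurrent. Every exact Lagrangian torus $L\subset\cA_E$ of Maslov class zero determines a quiver $Q(L)$ with $m$ vertices, up to isomorphism and reversal of connected components. Two such tori that are related by a symplectomorphism have the same quiver, and $Q(L_t)=Q_t$.
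\end{thmx}

One half of the classification needs neither skew-symmetry nor a holomorphic symplectic form. It therefore applies to braid varieties of every Lie type.

\begin{thmx}[Theorem~\ref{thm:infinite}]\label{thmD}
Let $\cA$ be a sink-recurrent cluster variety of really full rank, for example a braid variety, with the Weinstein structure of \cite{HS}. If $\cA$ has infinite mutation type, then infinitely many of the exact tori $L_t$ lie in pairwise distinct orbits of the symplectomorphism group.
\end{thmx}

Here is an outline of the argument. In place of a disk count, we use the Viterbo map from symplectic cohomology in degree zero to the group ring of $H_1(L)$. By mirror symmetry, it embeds the torus of local systems on $L$ as an open subset of an affine variety $Y$, and we show that this pair is a symplectic invariant of $L$. That local systems on an exact Lagrangian form an open chart is an idea from \cite{STWZ}. We then read a matrix from the divisors of $Y$ outside the chart, which reverses the blow-up description of seeds due to Gross--Hacking--Keel \cite{GHK}. For the converse, an integral form of Witt's theorem extends an isomorphism of quivers over the frozen variables, and complex conjugation accounts for the opposite quiver.

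\begin{remarkA}
The question in \cite{STW} was raised for four-manifolds built from curves on a surface. We answer its counterpart for the varieties $\cA_E$, and we do not treat those four-manifolds. Theorems~\ref{thmC} and~\ref{thmD} and the implication $(1)\Rightarrow(2)$ in Theorem~\ref{thmA} rest on the main theorem of the preprint \cite{HS}, which is why sink-recurrence is assumed. We do not claim that every exact torus is equivalent to some $L_t$.
\end{remarkA}

\section{Cluster varieties and their compact tori}\label{sec:cluster}

This section fixes our notation and collects the facts about cluster varieties that are needed later. All varieties and all Floer groups are defined over $\C$.

\subsection{Seeds and cluster tori}

Let $\tB=(b_{ij})$ be an $n\times m$ integer matrix whose top $m\times m$ block $B$, the \emph{principal part}, is skew-symmetrizable. Each seed $t$ reached by mutations has a cluster $(x_1,\dots,x_n)$ and a matrix $\tB_t$ with principal part $B_t$. We omit $t$ from the variables when the seed is fixed. The variables $x_{m+1},\dots,x_n$ are frozen and are inverted. For $k\le m$, the mutation $\mu_k$ replaces $x_k$ with the variable $x_k'$ given by
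\begin{equation}\label{eq:exchange}
x_kx_k'=(1+y_k)\prod_i x_i^{\max(-b_{ik},0)},\qquad y_k=\prod_i x_i^{b_{ik}} .
\end{equation}
Since $b_{kk}=0$, the right-hand side does not involve $x_k$.

The matrix $\tB$ has \emph{really full rank} if its rows span $\Z^m$. This property is preserved by mutation, and it implies that every column is a primitive vector. The \emph{sink-recurrent} matrices \cite{GLSS, GLS} form the smallest mutation-closed class of principal parts that contains the zero matrices and obeys the following rule: if $k$ is a sink of $B$, and both the matrix obtained by deleting $k$ and the matrix obtained by deleting $k$ together with its neighbors are in the class, then so is $B$. Acyclic matrices are sink-recurrent. The operation $B\mapsto -B^{\mathsf T}$ preserves the signs of the entries and commutes with mutation, so it preserves sink-recurrence.

\begin{definition}
We call $\tB$ \emph{admissible} if it has really full rank and $B$ is sink-recurrent. In this case $\cA=\cA(\tB)$ denotes the spectrum of its cluster algebra.
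\end{definition}

Sink-recurrent cluster algebras are locally acyclic \cite{GLSS, GLS}. By \cite{Mul}, the variety $\cA$ is then smooth and affine, and $\cO(\cA)$ equals the upper cluster algebra. Each seed $t$ gives an open subset $T_t=\{x_1\cdots x_m\neq0\}\cong(\C^*)^n$ of $\cA$, and \cite[Corollary 1.9]{BFZ} gives
\begin{equation}\label{eq:upper}
\cO(\cA)=\cO(T_t)\cap\bigcap_{k=1}^m\cO(T_{\mu_kt}).
\end{equation}
We write $L_t\subset T_t$ for the compact torus on which all $|x_i|$ equal one.

\begin{lemma}\label{lem:divisors}
The union $\cA^\circ$ of the $m+1$ tori in \eqref{eq:upper} has a complement of codimension at least two. The set $\cA\setminus T_t$ has exactly $m$ irreducible components $D_1,\dots,D_m$, and
\[
D_k\cap\cA^\circ=\{1+y_k=0\}\subset T_{\mu_kt}.
\]
The order of $x_j$ along $D_k$ is $\delta_{jk}$.
\end{lemma}

\begin{proof}
On a normal affine variety, every prime divisor is the only pole of some rational function. By \eqref{eq:upper}, every prime divisor of $\cA$ therefore meets $\cA^\circ$. The set $\cA\setminus T_t$ has pure codimension one. On $T_{\mu_kt}$ the variables $x_j$ with $j\ne k$ are units, while $x_k$ is a unit times $1+y_k$ by \eqref{eq:exchange}. The exponent of $y_k$ is primitive, so $1+y_k$ is irreducible. All the assertions follow.
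\end{proof}

\begin{lemma}\label{lem:topology}
The map $H_1(L_t;\Z)\to H_1(\cA;\Z)$ is surjective, and the map $H^2(\cA;\Z/2)\to H^2(L_t;\Z/2)$ is injective.
\end{lemma}

\begin{proof}
The torus $L_t$ is a deformation retract of $T_t$, which is Zariski open in the smooth connected variety $\cA$. This gives the first claim. For the second, Lemma~\ref{lem:divisors} allows us to replace $\cA$ with $\cA^\circ$, where the divisors $D_k$ are smooth, connected and disjoint. In the Gysin sequence with coefficients in $\Z/2$,
\[
H^1(T_t)\longrightarrow\bigoplus_kH^0(D_k\cap\cA^\circ)\longrightarrow H^2(\cA^\circ)\longrightarrow H^2(T_t),
\]
the first map sends the class of $\arg x_k$ to the $k$th generator. It is thus surjective, and the last map is injective.
\end{proof}

\subsection{The unimodular case}

Suppose that $\tB$ consists of the first $m$ columns of a skew-symmetric integer matrix $E$ of determinant one. Then $\tB$ has really full rank and $n$ is even. If $B$ is sink-recurrent, we call $E$ a \emph{unimodular seed matrix} and write $\cA_E=\cA(\tB)$. The quiver of $B_t$ is denoted by $Q_t$.

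Applying matrix mutation to the whole of $E$ produces skew-symmetric matrices $E_t$ of determinant one, and the form $\Omega_E$ has coefficient matrix $E_t$ in the cluster of $t$ \cite{GSV}. Thus $\Omega_E$ is regular and nondegenerate on $\cA^\circ$, and hence on $\cA_E$ by Lemma~\ref{lem:divisors}. Writing $x_j=\exp(p_j+\sqrt{-1}\,\theta_j)$ and $E_t=(e_{ij})$, we have
\begin{equation}\label{eq:real}
\im\Omega_E=\sum_{i,j}e_{ij}\,dp_i\wedge d\theta_j .
\end{equation}
This identifies $T_t$ with the cotangent bundle of $L_t$.

\begin{lemma}\label{lem:isotopic}
The tori $L_t\subset\cA_E$ are all Lagrangian isotopic.
\end{lemma}

\begin{proof}
It is enough to compare $L_t$ with $L_{\mu_kt}$. Move $L_t$ through the Lagrangian tori $\{p=\text{const}\}$ to one on which $|y_k|\neq1$. The resulting torus lies in $T_{\mu_kt}$. By \eqref{eq:exchange}, the arguments of $x_k'$ and of the $x_j$ with $j\ne k$ are coordinates on it. It is therefore the graph of a closed one-form on $L_{\mu_kt}$, which we scale to zero.
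\end{proof}

\section{Exchange matrices of open tori}\label{sec:open}

The purpose of this section is to recover an exchange matrix from nothing more than a variety and an open subset of it. Let $Y$ be an irreducible smooth affine variety. An \emph{open torus} in $Y$ is a Zariski open subset $T\cong(\C^*)^n$. Its character lattice is $X(T)=\cO(T)^\times/\C^\times$, and $Y\setminus T$ has pure codimension one because $T$ is affine.

\subsection{The boundary matrix}

Let $D$ be a component of $Y\setminus T$ with valuation $\nu_D$. The units $u$ of $\cO(T)$ with $\nu_D(u)=0$ span a Laurent polynomial ring $R_D$, and restriction to $D$ defines a homomorphism $R_D\to\C(D)$.

\begin{definition}
The component $D$ is \emph{binomial} if the kernel of $R_D\to\C(D)$ is generated by $u_D-1$ for a unit $u_D\in R_D$ whose class in $X(T)$ is primitive. If all the components $D_1,\dots,D_r$ are binomial, the \emph{boundary matrix} of $(Y,T)$ is
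\[
\bigl(\nu_{D_i}(u_{D_j})\bigr)_{1\le i,j\le r}.
\]
\end{definition}

Two generators of a principal ideal in $R_D$ differ by a monomial, so $u_D$ is unique up to inversion. Consequently the boundary matrix is an invariant of the pair $(Y,T)$, up to renumbering the components and changing the signs of columns. For skew-symmetrizable matrices this ambiguity is small.

\begin{lemma}\label{lem:signs}
Let $B$ and $B'$ be skew-symmetrizable, with $b'_{ij}=\epsilon_jb_{ij}$ for signs $\epsilon_j$. Then $\epsilon_j$ is constant on each connected component of $B$.
\end{lemma}

\begin{proof}
If $b_{ij}\neq0$, both $b_{ij}b_{ji}$ and $b'_{ij}b'_{ji}=\epsilon_i\epsilon_jb_{ij}b_{ji}$ are negative.
\end{proof}

\begin{lemma}\label{lem:clustermatrix}
If $\tB$ is admissible, the boundary matrix of $(\cA(\tB),T_t)$ is defined and equals $B_t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:divisors}, the ring $R_{D_k}$ is generated by the $x_j^{\pm1}$ with $j\ne k$, and the kernel of $R_{D_k}\to\C(D_k)$ is generated by $1+y_k$. So we may take $u_{D_k}=-y_k$, and then $\nu_{D_i}(u_{D_k})=b_{ik}$.
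\end{proof}

\subsection{Arbitrary open tori in the unimodular case}

The holomorphic symplectic form forces every open torus to look like a cluster torus along its boundary.

\begin{proposition}\label{prop:anytorus}
Let $E$ be a unimodular seed matrix, and let $T$ be any open torus in $Y=\cA_E$. Then $Y\setminus T$ has exactly $m$ components, all of them binomial, and the signs can be chosen so that the boundary matrix is skew-symmetric.
\end{proposition}

\begin{proof}
Every open torus $T$ gives an exact sequence
\[
0\longrightarrow\cO(Y)^\times/\C^\times\longrightarrow X(T)\longrightarrow\bigoplus_{D\subset Y\setminus T}\Z D\longrightarrow\Cl(Y)\longrightarrow0 .
\]
For a cluster torus, Lemma~\ref{lem:divisors} shows that $\Cl(Y)=0$ and that $\cO(Y)^\times/\C^\times$ has rank $n-m$. Hence an arbitrary $T$ has $m$ boundary components $D_1,\dots,D_m$, and it has coordinates $z_1,\dots,z_n$ with $\nu_{D_k}(z_j)=\delta_{jk}$.

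We first express $\Omega=\Omega_E$ in these coordinates. Fix a cluster $x_1,\dots,x_n$. As $\Omega$ is a sum of forms $\dlog x_i\wedge\dlog x_j$, it has at most a logarithmic pole along each boundary divisor of $(\mathbb P^1)^n\supset T$. It is also regular on $T$. Therefore
\[
\Omega=\sum_{i<j}c_{ij}\,\dlog z_i\wedge\dlog z_j
\]
for a constant skew-symmetric matrix $c$.

Next we show that $c$ is integral and unimodular. The residue of a wedge product of logarithmic differentials along a prime divisor is an integer combination of such products on that divisor. Taking residues along $\{z_i=0\}$ and then $\{z_i=z_j=0\}$ shows that $c_{ij}\in\Z$. The top power of $\Omega$ gives
\[
\pm\,\dlog x_1\wedge\dots\wedge\dlog x_n=\Pf(c)\,\dlog z_1\wedge\dots\wedge\dlog z_n .
\]
The iterated residue along $x_1=0,\dots,x_n=0$ is $\pm1$ on the left and an integer multiple of $\Pf(c)$ on the right. Thus $\Pf(c)=\pm1$.

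Now fix $k\le m$ and put $u=\prod_jz_j^{c_{kj}}$. This is a primitive character with $\nu_{D_k}(u)=0$. We have $\Omega=\dlog z_k\wedge\dlog u+\Omega_0$, where $\Omega_0$ is regular at the generic point of $D_k$. Since $\Omega$ is regular there too, its residue $\dlog u|_{D_k}$ vanishes. After rescaling $u$, we may assume that $u=1$ on $D_k$. Write $u-1=z_k^rw$ with $r\ge1$ and $\nu_{D_k}(w)=0$, and complete $u$ to monomial coordinates $u,u_3,\dots,u_n$ of $R_{D_k}$. Up to a unit at the generic point of $D_k$, the top power of $\Omega$ equals
\[
\dlog z_k\wedge du\wedge du_3\wedge\dots\wedge du_n=z_k^{r-1}\,dz_k\wedge dw\wedge du_3\wedge\dots\wedge du_n .
\]
This form does not vanish along $D_k$, so $u_3,\dots,u_n$ are algebraically independent on $D_k$. It follows that the kernel of $R_{D_k}\to\C(D_k)$ is generated by $u-1$. With $u_{D_k}=u$, the $(i,k)$-entry of the boundary matrix is $c_{ki}$, so this matrix is skew-symmetric.
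\end{proof}

\section{Open tori from exact Lagrangian tori}\label{sec:floer}

In this section we associate an open torus in the mirror variety to each exact Lagrangian torus of Maslov class zero, and we prove that the resulting pair is preserved by all symplectomorphisms. This yields Theorems~\ref{thmC} and~\ref{thmD}.

\subsection{Floer-theoretic input}

Let $M$ be a Liouville manifold of finite type with a grading. We write $SH^*(M)$ for its symplectic cohomology and $\cW(M)$ for its split-closed derived wrapped Fukaya category. A \emph{graded exact torus} is an embedded exact Lagrangian torus $L\subset M$ of Maslov class zero. We fix a spin structure on $L$. A point $\rho$ of $\Spec\C[H_1(L)]$ is a rank one local system and defines an object $L_\rho$ of $\cW(M)$, with
\begin{equation}\label{eq:HF}
HF^*(L_\rho,L_{\rho'})=H^*(L;\rho^{-1}\otimes\rho').
\end{equation}
This group is nonzero exactly when $\rho=\rho'$. We use the following standard facts.

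\begin{enumerate}
\item[(F1)] An exact, grading-preserving embedding $W\to W'$ of Liouville domains of equal dimension induces a graded ring homomorphism $SH^*(W')\to SH^*(W)$. These maps are functorial and respect the homology classes of orbits. The map is an isomorphism if $W'$ is a larger Liouville domain in the completion of $W$. See \cite{Vit, Sei, Rit}.
\item[(F2)] We have $SH^0(D^*L)\cong\C[H_1(L)]$ by \cite{Abo}, so a Weinstein neighborhood of $L$ gives a ring homomorphism
\[
v_L\colon SH^0(M)\longrightarrow\C[H_1(L)].
\]
Through the closed-open map, $a\in SH^0(M)$ acts on $L_\rho$ as the scalar $v_L(a)(\rho)$. See \cite{PT, Ton}.
\item[(F3)] If $M$ is Weinstein, the closed-open map from $SH^*(M)$ to the Hochschild cohomology of $\cW(M)$ is an isomorphism. This is \cite{Gan} combined with the generation theorem of \cite{CDGG, GPS}.
\item[(F4)] Let $V_L\colon\cW(M)\to\operatorname{Perf}\C[H_1(L)]$ be the Viterbo restriction functor. Then $\hom(K,L_\rho)\simeq\hom(V_LK,\C_\rho)$, naturally in $K$. See \cite{AS, GPS}.
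\end{enumerate}

The mirror theorem that we need is the following case of the main result of Hu and Shende, together with their description of the mirror as a cluster variety.

\begin{theorem}[\cite{HS}]\label{thm:HS}
Let $\tB$ be an admissible $n\times m$ matrix.
\begin{enumerate}
\item The variety $\cA=\cA(\tB)$ has a Weinstein structure for which every $L_t$ is a graded exact torus.
\item There are an $n\times m$ matrix $\tB^\vee$ of really full rank with principal part $-B^{\mathsf T}$, and an equivalence
\[
\cW(\cA)\simeq D^b\Coh(Y),\qquad Y=\cA(\tB^\vee).
\]
It identifies $V_{L_t}$ with restriction to the cluster torus $T_t^\vee\subset Y$ reached by the same mutations as $t$.
\item If $\tB$ comes from a unimodular seed matrix $E$, one can take $\im\Omega_E$ as the symplectic form, and $Y\cong\cA_E$.
\end{enumerate}
\end{theorem}

The matrix $\tB^\vee$ is again admissible. By Lemma~\ref{lem:topology}, the only background class in $H^2(\cA;\Z/2)$ that vanishes on $L_t$ is zero, so no sign twist enters our Floer groups. From now on $\cA$ carries the structure of Theorem~\ref{thm:HS}. By (F3), the equivalence identifies $SH^0(\cA)$ with $\cO(Y)$. For a graded exact torus $L\subset\cA$, the map $v_L$ thus defines a morphism
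\[
f_L\colon\Spec\C[H_1(L)]\longrightarrow Y .
\]

\begin{proposition}\label{prop:open}
The morphism $f_L$ is an open immersion. Its image $T_L$ equals $T_t^\vee$ when $L=L_t$.
\end{proposition}

\begin{proof}
Let $F_\rho\in D^b\Coh(Y)$ correspond to $L_\rho$. It is nonzero by \eqref{eq:HF}. By (F2), the maximal ideal of $f_L(\rho)$ acts as zero on $F_\rho$, so $F_\rho$ is supported at that point. Two nonzero complexes supported at the same point admit a nonzero morphism of some degree, because the top cohomology sheaf of the first maps nontrivially to the bottom cohomology sheaf of the second. Hence $f_L$ is injective by \eqref{eq:HF}. An injective morphism between smooth irreducible complex varieties of the same dimension is an open immersion, by Zariski's main theorem.

For $L=L_t$, (F4) and Theorem~\ref{thm:HS}(2) show that the objects $F_\rho$ are, up to shift, exactly the skyscraper sheaves at the points of $T_t^\vee$.
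\end{proof}

Changing the spin structure translates $\Spec\C[H_1(L)]$ by a point of order at most two, and it does not change $T_L$.

\subsection{Invariance under symplectomorphisms}

A general symplectomorphism need not preserve the Liouville class or the grading. The next lemma shows that it does so once it matches two graded exact tori.

\begin{lemma}\label{lem:H1}
For every graded exact torus $L\subset\cA$, the map $H_1(L;\Z)\to H_1(\cA;\Z)$ is surjective.
\end{lemma}

\begin{proof}
Decompose $SH^0(\cA)=\bigoplus_cSH^0_c$ by the classes $c\in H_1(\cA;\Z)$ of orbits. Let $\Gamma$ be the subgroup generated by those $c$ with $SH^0_c\neq0$. By (F1), the map $v_L$ sends $SH^0_c$ into the span of the elements of $H_1(L)$ lying over $c$. Proposition~\ref{prop:open} shows that $v_L$ is injective, so $\Gamma$ is contained in the image of $H_1(L)$. It also shows that the image of $v_L$ generates the fraction field of $\C[H_1(L)]$, so the preimage of $\Gamma$ is all of $H_1(L)$. Thus the image of $H_1(L)$ equals $\Gamma$ and is independent of $L$. Taking $L=L_t$ and using Lemma~\ref{lem:topology}, we obtain $\Gamma=H_1(\cA;\Z)$.
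\end{proof}

\begin{proposition}\label{prop:invariance}
Let $\cA$ and $\cA'$ come from admissible matrices, and let $Y$ and $Y'$ be their mirrors. Suppose that a symplectomorphism $\phi\colon\cA\to\cA'$ maps a graded exact torus $L$ onto a graded exact torus $L'$. Then there is an isomorphism $Y\cong Y'$ taking $T_L$ onto $T_{L'}$.
\end{proposition}

\begin{proof}
Let $\lambda$ and $\lambda'$ be the Liouville forms. The closed form $\phi^*\lambda'-\lambda$ is exact on $L$, so it is exact on $\cA$ by Lemma~\ref{lem:H1}. The grading of $\cA$ and the pullback of the grading of $\cA'$ differ by a class in $H^1(\cA;\Z)$. This class restricts on $L$ to the difference of two Maslov classes, both zero, so it vanishes as well.

Choose Liouville domains $W_1,W_2\subset\cA$ with completion $\cA$, and $W_1',W_2'\subset\cA'$ with completion $\cA'$, such that
\[
L\subset W_1\subset\phi^{-1}(W_1')\subset W_2\subset\phi^{-1}(W_2'),
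\]
each set lying in the interior of the next. By (F1) we obtain ring homomorphisms
\[
SH^0(W_2')\longrightarrow SH^0(W_2)\longrightarrow SH^0(W_1')\longrightarrow SH^0(W_1).
\]
The composite of any two consecutive maps is an isomorphism, so all three maps are isomorphisms. Transport a Weinstein neighborhood and the spin structure of $L$ to $L'$ by $\phi$. By functoriality, the resulting isomorphism $SH^0(\cA')\cong SH^0(\cA)$ intertwines $v_{L'}$ with $v_L$. Passing to spectra completes the proof.
\end{proof}

We can now define the quiver of an exact torus.

\begin{theorem}[Theorem~\ref{thmC}]\label{thm:quiver}
Let $E$ be a unimodular seed matrix and $L\subset\cA_E$ a graded exact torus. The pair $(Y,T_L)$ has a skew-symmetric $m\times m$ boundary matrix, whose quiver $Q(L)$ is well defined up to isomorphism and reversal of connected components. If a symplectomorphism $\cA_E\to\cA_{E'}$ maps $L$ onto a graded exact torus $L'$, then $Q(L)=Q(L')$. Moreover, $Q(L_t)=Q_t$.
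\end{theorem}

\begin{proof}
Since $Y\cong\cA_E$, the first claim follows from Propositions~\ref{prop:open} and~\ref{prop:anytorus} and Lemma~\ref{lem:signs}. The second follows from Proposition~\ref{prop:invariance}. Finally, $T_{L_t}=T_t^\vee$ has boundary matrix $-B_t^{\mathsf T}=B_t$ by Lemma~\ref{lem:clustermatrix}.
\end{proof}

\begin{theorem}[Theorem~\ref{thmD}]\label{thm:infinite}
Let $\tB$ be admissible. If a symplectomorphism of $\cA(\tB)$ maps $L_t$ onto $L_{t'}$, then $B_t$ and $B_{t'}$ agree up to renumbering and a sign on each connected component. In particular, if $B$ has infinite mutation type, the tori $L_t$ fall into infinitely many symplectomorphism classes.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:open} and~\ref{prop:invariance}, the pairs $(Y,T_t^\vee)$ and $(Y,T_{t'}^\vee)$ are isomorphic. Their boundary matrices are $-B_t^{\mathsf T}$ and $-B_{t'}^{\mathsf T}$ by Lemma~\ref{lem:clustermatrix}, so Lemma~\ref{lem:signs} gives the first claim. Each symplectomorphism class therefore accounts for at most $2^m\,m!$ matrices, which gives the second.
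\end{proof}

Braid varieties of all Lie types are cluster varieties of admissible matrices \cite{CGGLSS, GLSS, GLS}, so Theorem~\ref{thm:infinite} applies to them.

\section{Symplectomorphisms from isomorphisms of quivers}\label{sec:converse}

It remains to show that the quiver is a complete invariant of $L_t$. An isomorphism of quivers says nothing about the frozen variables, so we first have to extend it to the whole lattice.

\subsection{An integral Witt theorem}

The following lemma is probably well known to specialists, and we include a proof.

\begin{lemma}\label{lem:witt}
Let $N$ and $N'$ be lattices of the same rank $n$ with unimodular alternating forms $\{\cdot,\cdot\}$. Let $S\subset N$ and $S'\subset N'$ be direct summands. Then every isometry $S\to S'$ extends to an isometry $N\to N'$.
\end{lemma}

\begin{proof}
We use induction on the rank of $S$. The case $S=0$ is the existence of symplectic bases. Otherwise, choose a basis
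\[
a_1,b_1,\dots,a_r,b_r,w_1,\dots,w_s
\]
of $S$ with $\{a_i,b_i\}=d_i>0$, with $d_1\mid d_2\mid\dots\mid d_r$, and with all other pairs orthogonal. Transport it to $S'$. Since $N$ is unimodular and $S$ is a direct summand, a vector of $N$ can be chosen with any prescribed pairings against this basis.

In each of three cases we construct a unimodular plane $H\subset N$ and a shorter list of vectors in $H^\perp$ that is a basis of a direct summand. The Gram matrix of the list, and the expression of the old basis in terms of the list and a symplectic basis of $H$, will depend only on the numbers $d_i$ and $s$. Making the same construction in $N'$ and applying the induction hypothesis to $H^\perp$ then finishes the proof.

\emph{Case $r=0$.} Choose $q$ with $\{w_j,q\}=\delta_{1j}$. Take $H=\Z w_1+\Z q$ and the list $w_2,\dots,w_s$.

\emph{Case $d_r=1$.} Take $H=\Z a_r+\Z b_r$ and the list of remaining basis vectors.

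\emph{Case $d=d_r>1$.} Choose $q$ with $\{a_r,q\}=1$ that is orthogonal to the other basis vectors of $S$, and put $z=b_r-dq$. Then $z\in S^\perp$ and $\{z,q\}=0$. Let $F$ be the quotient of $S^\perp$ by the span of the $w_j$. It is free of even rank $n-2r-2s$.

For every prime $p\mid d$ we have $z\equiv b_r$ modulo $pN$, so the image $\bar z$ is nonzero in $F/pF$. In particular $F\ne0$, and $F$ has rank at least two. In a lattice of rank at least two, a vector that is nonzero modulo each prime factor of $d$ is congruent modulo $d$ to a primitive vector. Replacing $q$ with $q+y$ for $y\in S^\perp$ changes $z$ by $-dy$, so we may assume that $\bar z$ is primitive.

Take $H=\Z a_r+\Z q$ and the list
\[
a_1,b_1,\dots,a_{r-1},b_{r-1},w_1,\dots,w_s,z .
\]
It lies in $H^\perp$, and $b_r=z+dq$. We must check that it is linearly independent modulo every prime $p$. If $p\mid d$, this holds because $z\equiv b_r$. If $p\nmid d$, then $p$ divides no $d_i$. Pairing a relation with $a_i$ and $b_i$ for $i<r$ then reduces it to a relation among the $w_j$ and $z$. That relation is trivial, because $S^\perp$ is a direct summand of $N$ and $\bar z$ is primitive.
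\end{proof}

\subsection{The classification}

\begin{proposition}\label{prop:construct}
Let $E$ and $E'$ be unimodular seed matrices of the same size, with seeds $t$ and $t'$. Suppose that $B_{t'}=\epsilon B_t$ after renumbering the mutable indices, where $\epsilon=\pm1$. Then some symplectomorphism $\cA_E\to\cA_{E'}$ maps $L_t$ onto $L_{t'}$.
\end{proposition}

\begin{proof}
Let $N$ be the cocharacter lattice of $T_t$, with the basis $\mathbf e_1,\dots,\mathbf e_n$ dual to the cluster and the alternating form given by $E_t$. Then $\Omega_E$ is the invariant two-form defined by this alternating form, and $y_k$ is the character $\{\cdot,\mathbf e_k\}$. Define $N'$ and $\mathbf e_i'$ in the same way from $t'$.

Apply Lemma~\ref{lem:witt} after multiplying the form on $N'$ by $\epsilon$. We obtain an isomorphism $g\colon N\to N'$ with
\[
g(\mathbf e_k)=\mathbf e_k'\quad(k\le m),\qquad\{g(\cdot),g(\cdot)\}=\epsilon\{\cdot,\cdot\}.
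\]
The induced group isomorphism $G\colon T_t\to T_{t'}$ maps $L_t$ onto $L_{t'}$ and satisfies
\[
G^*\Omega_{E'}=\epsilon\,\Omega_E,\qquad G^*y_{k,t'}=y_{k,t}^{\,\epsilon}.
\]

By \eqref{eq:exchange}, the ring $\cO(T_{\mu_kt})$ is generated by the characters that vanish on $\mathbf e_k$ together with $\bigl(\chi^{-1}(1+y_k)\bigr)^{\pm1}$, where $\chi$ is any character taking the value one on $\mathbf e_k$. This description does not change when $y_k$ is inverted. Hence $G^*$ maps $\cO(T_{\mu_kt'})$ onto $\cO(T_{\mu_kt})$ for all $k$. By \eqref{eq:upper}, the map $G$ extends to an isomorphism $\cA_E\to\cA_{E'}$, and the identity $G^*\Omega_{E'}=\epsilon\,\Omega_E$ holds everywhere by continuity.

If $\epsilon=1$, we are done. If $\epsilon=-1$, compose $G$ with complex conjugation on $\cA_E$, which is defined because the exchange relations have real coefficients. Conjugation preserves $L_t$, and it reverses the sign of $\im\Omega_E$ by \eqref{eq:real}.
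\end{proof}

\begin{theorem}[Theorem~\ref{thmA}]\label{thm:classification}
Let $E$ and $E'$ be unimodular seed matrices of the same size with connected quivers. Some symplectomorphism $\cA_E\to\cA_{E'}$ maps $L_t$ onto $L_{t'}$ if and only if $Q_t$ is isomorphic to $Q_{t'}$ or to its opposite.
\end{theorem}

\begin{proof}
Mutation preserves connectedness, so necessity follows from Theorem~\ref{thm:quiver}. Sufficiency is Proposition~\ref{prop:construct}.
\end{proof}

\begin{corollary}[Corollary~\ref{corB}]\label{cor:finite}
Let $E$ be a unimodular seed matrix with connected quiver $Q$. The assignment $L_t\mapsto Q_t$ induces a bijection from the symplectomorphism classes of the tori $L_t$ to the mutation class of $Q$ modulo isomorphism and reversal. These sets are finite exactly when $Q$ has finite mutation type.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:classification} with $E'=E$.
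\end{proof}

\section{Examples}

We close by illustrating the three possible regimes: finitely many seeds, infinitely many seeds with finitely many quivers, and infinitely many quivers.

\begin{example}
Let $Q$ have type $A_m$ with $m\ge2$. Seeds correspond to triangulations of an $(m+3)$-gon. Two triangulations have isomorphic quivers exactly when they differ by a rotation \cite{Tor}, and a reflection reverses all arrows. The symplectomorphism classes of the tori $L_t$ are therefore the triangulations up to dihedral symmetry. For $m=2,3,4,5$, the $5,14,42,132$ seeds give $1,3,4,12$ classes.
\end{example}

\begin{example}\label{ex:kronecker}
Let $Q$ consist of two vertices joined by $r\ge2$ parallel arrows, with principal coefficients. The mirror has infinitely many distinct cluster tori. Since Hamiltonian isotopies preserve $T_L$, the tori $L_t$ form infinitely many Hamiltonian isotopy classes. Yet every $Q_t$ is isomorphic to $Q$, so they form a single symplectomorphism class.
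\end{example}

\begin{example}
Let $m=3$ and
\[
E=\begin{pmatrix}0&2&0&1\\-2&0&1&0\\0&-1&0&0\\-1&0&0&0\end{pmatrix}.
\]
The Pfaffian of $E$ is one. Its quiver is acyclic and connected, and it has infinite mutation type by \cite{FST}. So $\cA_E$ is a Weinstein manifold of real dimension eight containing infinitely many exact tori that are Lagrangian isotopic and pairwise inequivalent under symplectomorphisms.
\end{example}

\begin{example}
For $2\le k\le\ell-2$, the open positroid variety in $\mathrm{Gr}(k,\ell)$ is the cluster variety of an admissible matrix \cite{GLSS}. It has finite mutation type exactly when $(k-2)(\ell-k-2)\le4$, see \cite{Sco, FST}. In all other cases, beginning with $\mathrm{Gr}(3,10)$ and $\mathrm{Gr}(4,9)$, Theorem~\ref{thm:infinite} gives infinitely many symplectomorphism classes of exact Lagrangian tori for the Weinstein structure of Theorem~\ref{thm:HS}.
\end{example}

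\end{document}
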